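\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem*{thmA}{Theorem A}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title[A short proof of convexity]{A short proof of convexity for an exterior
free boundary problem with a perimeter term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mikayelyan and Shahgholian showed that a minimizer of
$\int|\nabla v|^p\,dx+\Per(\{v>0\})$, $1<p<\infty$, among the functions which
equal $1$ on a convex body and vanish outside a ball, is unique, has convex
support and has an analytic free boundary. We give a short proof, which uses
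neither the theory of almost minimal surfaces nor any regularity of the convex
hull. Comparing a minimizer with its dilates gives uniqueness and a Lipschitz
boundary at once. Convexity then follows from two scalar inequalities at a
contact point.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Problem}

Let $n\ge2$ and $1<p<\infty$, let $B\subset\R^n$ be an open ball, and let
$K\Subset B$. We study the minimizers of
\begin{equation}\label{funk}
I(v)=\int_B|\nabla v|^p\,dx+\Per(\{v>0\})
\end{equation}
in the class\footnote{In \cite{MS} the space is written $H^1_0$. All our
competitors lie in $H^1_0$ when the minimizers do, so the proof also covers
that reading.}
$$
\A(K,B)=\{v\in W^{1,p}_0(B):\ v=1\text{ a.e. on }K\}.
$$
Functions are extended by zero, and the perimeter is taken in $\R^n$.

The two-phase problem with $p=2$ goes back to \cite{ACKS}, and the one-phase
problem to \cite{Maz}. These papers show that minimizers are Lipschitz, so
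that the free boundary is an almost minimal surface. For convex $K$,
Mikayelyan and Shahgholian \cite{MS} obtained the following result.

\begin{thmA}
Let $K\Subset B$ be convex with non-empty interior, and let $u$ minimize
\eqref{funk} in $\A(K,B)$. Then $u$ is the only minimizer, the set $\{u>0\}$
is convex, and $\partial\{u>0\}\cap B$ is an analytic hypersurface.
\end{thmA}

The proof in \cite{MS}, the only one we know of, starts from \cite{Maz} and the
partial regularity of almost minimal surfaces. It shows that the convex hull
of $\{u>0\}$ is a subsolution in a viscosity sense. For this it uses the
$C^{1,1}$ regularity of the hull, a matrix inequality from \cite{ALL} and an
induction on the faces. A Hopf lemma in Dini domains is developed on the way.
Uniqueness comes last.

We need none of these tools, because we reverse the order. Shrinking a
minimizer produces a minimizer of a functional with a smaller weight on the
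Dirichlet integral, and minimizers for different weights are ordered. This one
observation gives uniqueness, keeps the free boundary away from $K$, and shows
that it is a Lipschitz graph. Its smoothness is then a matter of classical
elliptic estimates. For convexity we differentiate only on the smooth free
boundary, never on the boundary of the hull.

Several ideas are borrowed. The domain variation, and the plan of touching
the free boundary with a dilate of its convex hull, come from \cite{MS}.
Lemma~\ref{conc} is a pointwise substitute for the concavity of $1/\kappa$ and
the convexity of $1/|\nabla u|$ along segments, which \cite{MS} derives from
\cite{ALL} and \cite{LS}; see \cite{BS} for related formulas in the Bernoulli
problem. Comparison through maxima and minima is classical. It is used with
dilations for a Bernoulli problem in \cite{JKS}, and with a varying parameter
for prescribed mean curvature in \cite{BDG}. The distance function serves as a
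barrier on outward minimizing sets in \cite{DV}; we replace the viscosity
argument given there by the coarea formula.

\subsection{Notations and classical tools}

We may assume that $K$ is closed. We write $B_r(x)$ for open balls,
$B_r=B_r(0)$, $u\vee v=\max(u,v)$, $u\wedge v=\min(u,v)$, and
$$
D(v)=\int_{\R^n}|\nabla v|^p\,dx,\qquad
I_\lambda(v)=\lambda D(v)+\Per(\{v>0\})\quad(\lambda>0).
$$
The mean curvature $\kappa$ is the sum of the principal curvatures, positive
for balls. If $K\subset U$ with $U$ open and bounded, the \emph{potential} of
$(K,U)$ is the minimizer of $D$ among the functions in $W_0^{1,p}(U)$ which
equal $1$ on $K$.

We use the isoperimetric and P\'olya--Szeg\H{o} inequalities, the coarea
formula, the lower semicontinuity of the perimeter, and the inequalities
\begin{gather}
\Per(E\cup F)+\Per(E\cap F)\le\Per(E)+\Per(F),\label{sub}\\
\Per(F\cap B)\le\Per(F)\label{cut}
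\end{gather}
for bounded sets; see \cite{Mag,Ka}. For $p$-harmonic functions we use the
comparison and strong minimum principles, continuity up to Lipschitz
boundaries, the interior $C^1$ estimate, and Hopf's lemma under the interior
ball condition \cite{HKM,To,V}. Apart from linear elliptic theory \cite{GT}, we
quote three theorems, all of which are also used in \cite{MS}.

\begin{itemize}
\item[(T1)] \cite{Li} A bounded $p$-harmonic function which vanishes on a
$C^{1,\alpha}$ portion of the boundary is $C^{1,\beta}$ up to that portion,
for some $\beta>0$.
\item[(T2)] \cite[\S6.7]{Mo}, \cite{KNS} Let $\psi$ be $C^\infty$ in a closed
half ball centered at $0$. Suppose it solves a second order equation there and a
boundary condition on the flat part, both analytic in $\psi$ and its
derivatives. If the linearized problem at $0$ is elliptic and satisfies the
complementing condition, then $\psi$ is analytic up to the boundary near $0$.
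\item[(T3)] \cite{L} If $K$ and $U$ are convex and $K$ has non-empty interior,
the potential of $(K,U)$ has convex superlevel sets.
\end{itemize}

\subsection{Organization of the paper}
Section~\ref{seccomp} contains the comparison principle and the proof of
uniqueness. The gradient is bounded in Section~\ref{seclip}, and
Section~\ref{secfbc} gives the free boundary condition and analyticity.
Section~\ref{secconc} proves the two inequalities at a contact point, from
which convexity is deduced in Section~\ref{secmain}.

\section{A comparison principle for minimizers}\label{seccomp}

The first two lemmas do not use convexity of the compact sets involved.

\begin{lemma}\label{dir}
Let $u$ minimize $I_\lambda$ in $\A(K,B)$. Then $0\le u\le1$. If
$v\in\A(K,B)$ is non-negative, vanishes a.e. on $\{u=0\}$ and satisfies
$D(v)\le D(u)$, then $v=u$.
\end{lemma}

\begin{proof}
Truncation at $0$ and $1$ preserves the positivity set, and it lowers $D$
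unless it changes nothing. Likewise $(u+v)/2$ has the same positivity set as
$u$, and by strict convexity it has smaller $D$ unless $v=u$.
\end{proof}

\begin{lemma}\label{comp}
Let $K'\subset K$, $B'\subset B$ and $0<\lambda<1$. If $u$ minimizes $I$ in
$\A(K,B)$ and $v$ minimizes $I_\lambda$ in $\A(K',B')$, then $v\le u$.
\end{lemma}

\begin{proof}
Since $u\vee v\in\A(K,B)$ and $u\wedge v\in\A(K',B')$,
$$
I(u)+I_\lambda(v)\le I(u\vee v)+I_\lambda(u\wedge v).
$$
By \eqref{sub} the perimeters can be dropped from this inequality. Inserting
$D(u\vee v)=D(u)+D(v)-D(u\wedge v)$, we are left with
$$
(1-\lambda)D(u\wedge v)\le(1-\lambda)D(v).
$$
Lemma~\ref{dir}, applied to the minimizer $v$, gives $u\wedge v=v$.
\end{proof}

The weight $\lambda$ is supplied by scaling. If $T(x)=b+tx$ with $t>0$, then
$I_{\lambda t^{p-1}}(v\circ T^{-1})=t^{n-1}I_\lambda(v)$. Hence
\begin{equation}\label{scale}
\begin{gathered}
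\text{if $v$ minimizes $I_\lambda$ in $\A(K',B')$, then}\\
\text{$v\circ T^{-1}$ minimizes $I_{\lambda t^{p-1}}$ in $\A(TK',TB')$.}
\end{gathered}
\end{equation}

From now on $K$ and $u$ are as in Theorem~A. Let $\Omega\subset B$ be the
largest open set on which $u>0$ a.e., and put $\Gamma=\partial\Omega\cap B$.

\begin{lemma}\label{star}
The minimizer is unique. The set $\Omega$ is a Lipschitz domain, it agrees
with $\{u>0\}$ up to a null set, and
\begin{equation}\label{cone}
t\,\overline\Omega+(1-t)\inte K\subset\Omega\qquad\text{for }0<t<1.
\end{equation}
\end{lemma}

\begin{proof}
Let $v$ be any minimizer, $a\in K$ and $0<t<1$. The map $T(x)=tx+(1-t)a$ sends
$K$ into $K$ and $B$ into $B$. By \eqref{scale} and Lemma~\ref{comp},
\begin{equation}\label{dil}
v(x)\le u\big(tx+(1-t)a\big)\qquad\text{for a.e. }x.
\end{equation}
Letting $t\to1$ gives $v\le u$, and by symmetry $v=u$.

Now fix $t$ and use \eqref{dil} with $v=u$. By Fubini's theorem, for a.e.
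$x\in\{u>0\}$ we have $u>0$ a.e. on the open set $tx+(1-t)\inte K$, which
therefore lies in $\Omega$. Such points $x$ are dense in the essential support
$S$ of $u$. As $\inte K$ is open, it follows that
$tS+(1-t)\inte K\subset\Omega$. Letting $t\to1$ shows $S=\overline\Omega$,
and \eqref{cone} follows.

By \eqref{cone}, all points of $\overline\Omega$ near a given boundary point
are vertices of translates of one truncated open cone, and these translates
lie in $\Omega$. So $\Omega$ is locally the epigraph of a Lipschitz function.
In particular $|S\setminus\Omega|=0$.
\end{proof}

\begin{lemma}\label{sep}
We have $K\subset\Omega$, and $u$ is the potential of $(K,\Omega)$. In
particular $u$ is continuous in $\R^n$ and $\Omega=\{u>0\}$.
\end{lemma}

\begin{proof}
Choose $a$, $\rho$ and $M>1$ with
$\overline{B_\rho(a)}\subset K\subset B_{M\rho}(a)$. For $1<\sigma\le M$, the
potential of $(\overline{B_1},B_\sigma)$ has energy
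$$
c(\sigma)=\Per(B_1)\Big(\int_1^\sigma r^{\frac{1-n}{p-1}}\,dr\Big)^{1-p}.
$$
Schwarz symmetrization shows that every $v\in\A(\overline{B_1},B_M)$ satisfies
$$
I_\lambda(v)\ge\lambda c(\sigma)+\Per(B_\sigma),
\qquad\text{where } |B_\sigma|=|\{v>0\}|.
$$
Since $c'(\sigma)\le c'(M)<0$, we can fix $\lambda$ so large that the right
side decreases on $(1,M]$. Then the potential $\zeta$ of
$(\overline{B_1},B_M)$ minimizes $I_\lambda$ in $\A(\overline{B_1},B_M)$.

Given $y\in K$ and $0<\eps<1$, put $T(x)=(1-\eps)y+\eps(a+\rho x)$. Then
$T\overline{B_1}\subset K$ and $y\in TB_M$. For small $\eps$ we also have
$TB_M\subset B$ and $\lambda(\eps\rho)^{p-1}<1$. By \eqref{scale} and
Lemma~\ref{comp}, $u\ge\zeta\circ T^{-1}>0$ a.e. in $TB_M$. Thus $y\in\Omega$.

For $\phi\in C_c^\infty(\Omega\setminus K)$, Lemma~\ref{dir} gives
$D(u)\le D((u+\phi)^+)\le D(u+\phi)$. So $u$ is $p$-harmonic in the Lipschitz
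domain $\Omega\setminus K$, with boundary values $1$ on $\partial K$ and $0$
on $\partial\Omega$. The remaining assertions follow.
\end{proof}

\section{A gradient estimate}\label{seclip}

Let $d(x)=\dist(x,\R^n\setminus\Omega)$ and $\delta=\min_Kd>0$.

\begin{lemma}\label{lip}
For every bounded open set $F$,
\begin{equation}\label{out}
\Per(F\cap\Omega)\le\Per(F).
\end{equation}
Moreover $u\le d/\delta$, and $\nabla u$ is bounded near $\partial\Omega$.
\end{lemma}

\begin{proof}
By \eqref{cut} we may assume $F\subset B$. For small $\eps>0$ the competitor
$u\vee\eps\dist(\cdot,\R^n\setminus F)$ has positivity set $\Omega\cup F$ and
Dirichlet energy at most $D(u)+\eps^p|F|$. Hence
$\Per(\Omega)\le\Per(\Omega\cup F)$, and \eqref{sub} gives \eqref{out}.

Inequality \eqref{out} holds for every translate of $\Omega$. If $(b_j)$ is
dense in $B_s$, then $\{d\ge s\}=\bigcap_j(\Omega+b_j)$, because
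$\Omega=\inte\overline\Omega$. Iterating \eqref{out} and using lower
semicontinuity, we get
$$
\Per(F\cap\{d\ge s\})\le\Per(F)\qquad(s>0).
$$
Put $v=u\wedge(d/\delta)\in\A(K,B)$. The choice $F=\{u>\tau\}$, $s=\delta\tau$
gives $\Per(\{v>\tau\})\le\Per(\{u>\tau\})$ for a.e. $\tau>0$. So
$\int|\nabla v|\le\int|\nabla u|$ by the coarea formula. Almost everywhere,
$|\nabla v|=1/\delta$ on $E=\{u>d/\delta\}$ and $\nabla v=\nabla u$ outside
$E$. By convexity of the $p$-th power,
$$
D(u)-D(v)=\int_E\big(|\nabla u|^p-\delta^{-p}\big)
\ge p\,\delta^{1-p}\int_E\big(|\nabla u|-\delta^{-1}\big)\ge0 .
$$
Lemma~\ref{dir} gives $v=u$, that is, $u\le d/\delta$.

Finally, if $0<d(x)<\delta/2$, then $u$ is $p$-harmonic in $B_{d(x)}(x)$ and
bounded there by $2d(x)/\delta$. The interior gradient estimate yields
$|\nabla u(x)|\le C(n,p)/\delta$.
\end{proof}

\section{The free boundary condition}\label{secfbc}

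\begin{lemma}\label{fbc}
The whole boundary $\partial\Omega$ is $C^1$, and $\Gamma$ is analytic. The
function $u$ is smooth up to $\Gamma$, and
\begin{equation}\label{fb}
\kappa=(p-1)|\nabla u|^p>0\qquad\text{on }\Gamma.
\end{equation}
\end{lemma}

\begin{proof}
{\bf Step 1: the curvature is bounded.}
Around a point of $\partial\Omega$ choose coordinates and a cylinder
$Q=Q'\times(-h,h)$, disjoint from $K$, in which $\nabla u$ is bounded and
$\Omega=\{x_n>f(x')\}$, with $f$ Lipschitz and $|f|<h/2$. If the point is in
$\Gamma$, take $Q\Subset B$. Define the distribution $\M f$ and the vector
field $V$ by
$$
\M f=\dive\frac{\nabla f}{\sqrt{1+|\nabla f|^2}},\qquad
V=p|\nabla u|^{p-2}u_{x_n}\nabla u-|\nabla u|^pe_n .
$$
The field $V$ is bounded and continuous in $\Omega\cap Q$.

For $\eta\in C_c^\infty(Q)$ let $\Phi_\eps(x)=x+\eps\eta(x)e_n$. This map
replaces $f$ by $f+\eps\varphi$, where $\varphi(x')=\eta(x',f(x'))$. A change
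of variables gives
\begin{equation}\label{var}
\frac{d}{d\eps}\Big|_{\eps=0}I(u\circ\Phi_\eps^{-1})
=\int_{Q'}\frac{\nabla f\cdot\nabla\varphi}{\sqrt{1+|\nabla f|^2}}\,dx'
-\int_{\Omega\cap Q}V\cdot\nabla\eta\,dx .
\end{equation}
Taking $\eta$ supported in $\Omega$ shows that $\dive V=0$ in $\Omega\cap Q$.

Next take $\eta=\varphi(x')\chi(x_n)$, with $\varphi\in C_c^\infty(Q')$ and a
cut-off $0\le\chi\le1$ equal to $1$ for $|x_n|\le3h/4$. For small $s>0$ the
divergence theorem gives
$$
-\int_{Q\cap\{x_n>f+s\}}V\cdot\nabla\eta\,dx=\int_{Q'}g_s\varphi\,dx',
\qquad g_s=V(x',f+s)\cdot(-\nabla f,1).
$$
The functions $g_s$ are uniformly bounded. If $g\in L^\infty(Q')$ is a
weak-$*$ limit as $s\to0$, then \eqref{var} equals
$\langle g-\M f,\varphi\rangle$.

Let $\varphi\ge0$ and $\eps>0$. Then $\Phi_\eps(\Omega)\subset\Omega$, so the
variation is admissible and $\M f\le g$. Also
$\Phi_{-\eps}(\Omega)\supset\Omega$, so \eqref{out} with
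$F=\Phi_{-\eps}(\Omega)$ gives $\M f\ge0$. Thus $\M f\in L^\infty$. If
$Q\Subset B$, both signs of $\eps$ are admissible and $\M f=g$.

{\bf Step 2: smoothness.}
A difference quotient $q$ of $f$ in a direction $e_k$ is bounded and solves
$\dive(A\nabla q)=\partial_kG$. Here $A$ is bounded and uniformly elliptic,
and $G$ is an average of translates of $\M f$; all bounds are independent of
the step. The De Giorgi--Nash estimate \cite[Theorem 8.24]{GT} gives
$f\in C^{1,\alpha}_{\rm loc}$.

Now let $Q\Subset B$. By (T1), $u$ is $C^{1,\beta}$ up to the graph for some
$\beta\le\alpha$. On the graph $\nabla u=u_{x_n}(-\nabla f,1)$, so $\M f=g$
becomes
\begin{equation}\label{graph}
\M f(x')=(p-1)|\nabla u(x',f(x'))|^p .
\end{equation}
Thus $A$ and $G$ are $C^\beta$, and $f\in C^{2,\beta}_{\rm loc}$ by
\cite[Theorem 8.32]{GT}. Hopf's lemma now gives $u_{x_n}>0$ on the graph,
which proves \eqref{fb}. It also makes the equation for $u$ uniformly elliptic
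nearby. Schauder theory, applied alternately to this equation and to
\eqref{graph}, gives locally
$$
f\in C^{k,\beta}\ \Longrightarrow\ u\in C^{k,\beta}\
\Longrightarrow\ f\in C^{k+1,\beta}\qquad(k\ge2).
$$
Hence $f$ and $u$ are $C^\infty$.

{\bf Step 3: analyticity.}
Choose the axes so that $f(0)=0$ and $\nabla f(0)=0$. Define $\psi$ for
$y_n\ge0$ near $0$ by $u(y',\psi(y))=y_n$. Then $\psi(y',0)=f(y')$ and
$\nabla u=(-\nabla'\psi,1)/\psi_{y_n}$. The function $\psi$ solves the Euler
equation of the integrand $(1+|\nabla'\psi|^2)^{p/2}\psi_{y_n}^{1-p}$, and
\eqref{graph} reads
$$
\M\big(\psi(\cdot,0)\big)=(p-1)(1+|\nabla'\psi|^2)^{p/2}\psi_{y_n}^{-p}
\qquad\text{on }\{y_n=0\}.
$$
Both relations are analytic. With $b=\psi_{y_n}(0)>0$, the principal parts of
their linearizations at $0$ are, up to a factor,
$$
\Delta'+(p-1)b^{-2}\partial_{y_n}^2\qquad\text{and}\qquad\Delta' .
$$
The first operator is elliptic. Its decaying solutions
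$\exp(i\xi\cdot y'-b|\xi|y_n/\sqrt{p-1})$, $\xi\ne0$, are not annihilated by
$\Delta'$ on $\{y_n=0\}$. This is the complementing condition, so $f$ is
analytic by (T2).
\end{proof}

\section{A concavity result}\label{secconc}

Translate so that $0\in\inte K$, and let $C$ be the convex hull of
$\overline\Omega$.

\begin{lemma}\label{conc}
Suppose that $0<t<1$ and $tC\subset\overline\Omega$. Let
$x_1,\dots,x_k\in\Gamma$ have the same inner normal, let $\theta_i>0$ with
$\sum\theta_i=1$, and suppose that $z=t\sum\theta_ix_i\in\Gamma$. Then
\begin{equation}\label{two}
\frac1{|\nabla u(z)|}\le t\sum_i\frac{\theta_i}{|\nabla u(x_i)|},
\qquad
\frac1{\kappa(z)}\ge t\sum_i\frac{\theta_i}{\kappa(x_i)} .
\end{equation}
\end{lemma}

\begin{proof}
Let the common inner normal be $e_n$. Since $\overline\Omega$ contains
$z+t\theta_1(\overline\Omega-x_1)$, the inner normal at $z$ is $e_n$ too.

Let $w$ be the potential of $(K,\inte C)$. The comparison principle in
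$\Omega\setminus K$ gives $u\le w$. The function $w(\cdot/t)$ is $p$-harmonic
in $\inte(tC)\setminus K\subset\Omega\setminus K$, is at most $1$, and
vanishes outside $\inte(tC)$. So comparison also gives $w(\cdot/t)\le u$.
By (T3), for any $y_i\in\overline\Omega$,
$$
u\Big(t\sum\theta_iy_i\Big)\ge w\Big(\sum\theta_iy_i\Big)
\ge\min_iw(y_i)\ge\min_iu(y_i).
$$
Take $y_i=x_i+s\,e_n/|\nabla u(x_i)|$, so that $u(y_i)=s+o(s)$. Dividing by
$s$ and letting $s\downarrow0$ gives the first inequality.

For the second, write $\overline\Omega$ near $x_i$ as
$x_i+\{(\xi,\tau):\tau\ge f_i(\xi)\}$, and near $z$ in the same way with a
function $f_0$. These functions vanish at $0$ together with their gradients,
so $\Delta f_i(0)=\kappa(x_i)$ and $\Delta f_0(0)=\kappa(z)$. If
$\sum\theta_i\mu_i=1$ and $\xi\in\R^{n-1}$ is small, the point
$$
t\sum\theta_i\Big(x_i+\big(\mu_i\xi,f_i(\mu_i\xi)\big)\Big)
=z+\Big(t\xi,\ t\sum\theta_if_i(\mu_i\xi)\Big)
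$$
lies in $tC\subset\overline\Omega$. Hence
$f_0(t\xi)\le t\sum\theta_if_i(\mu_i\xi)$, with equality at $\xi=0$. Taking
Laplacians at $0$,
$$
t\,\kappa(z)\le\sum\theta_i\mu_i^2\kappa(x_i).
$$
Put $m=\sum\theta_i/\kappa(x_i)$ and choose $\mu_i=1/(m\kappa(x_i))$. The
right side becomes $1/m$, as required.
\end{proof}

\section{Convexity of the free boundary}\label{secmain}

\begin{proof}[Proof of Theorem A]
Uniqueness is in Lemma~\ref{star} and analyticity is in Lemma~\ref{fbc}. Let
$t$ be the largest number in $(0,1]$ with $tC\subset\overline\Omega$. If
$t=1$, then $\Omega=\inte\overline\Omega=\inte C$ is convex.

Suppose that $t<1$. By maximality there is $x\in\partial C$ with
$z=tx\in\partial\Omega$. Since $0\in B$ and $x\in\overline B$, we have
$z\in\Gamma$. Write $x=\sum\theta_ix_i$ as a convex combination of points
$x_i\in\overline\Omega$, with $\theta_i>0$. A hyperplane $\Pi$ supporting $C$
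at $x$ contains every $x_i$. So the $x_i$ lie on the $C^1$ surface
$\partial\Omega$, with tangent plane $\Pi$ and the same inner normal.

If some $x_i$ were on $\partial B$, then $\Pi$ would be tangent to
$\partial B$ there, and $\Pi\cap\overline B=\{x_i\}$. Then
$x=x_i\in\overline\Omega$, and \eqref{cone} would give $z\in\Omega$, which is
false. Hence all $x_i$ lie in $\Gamma$, and Lemma~\ref{conc} applies.

Put $a_i=1/|\nabla u(x_i)|$. By \eqref{fb}, the two inequalities \eqref{two}
and Jensen's inequality,
$$
t\sum\theta_ia_i^p\ \le\ \frac1{|\nabla u(z)|^p}\ \le\
t^p\Big(\sum\theta_ia_i\Big)^p\ \le\ t^p\sum\theta_ia_i^p .
$$
This is impossible, because $t<1$ and $p>1$.
\end{proof}

Two further conclusions of \cite{MS} follow at once.

\begin{cor}
All superlevel sets of $u$ are convex. If $K_0\subset K$ is any compact set
and $v$ minimizes $I$ in $\A(K_0,B)$, then $v\le u$.
\end{cor}

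\begin{proof}
The first claim follows from Lemma~\ref{sep} and (T3). For the second, the
proof of \eqref{dil} applies unchanged, and we let $t\to1$.
\end{proof}

\end{document}
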